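\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sd}{\mathbb{S}^{d}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Hl}{\mathcal{H}_{\ell}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\av}{\mathrm{av}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{\textsc{Sharp Lower Tails for the Nodal Count and Other Nonlinear Functionals of Random Eigenfunctions on $\Sd$}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
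\maketitle

\begin{abstract}
Let $T_\ell$ be the Gaussian eigenfunction of degree $\ell$ on $\Sd$, $d\ge 2$, and let $n$ be the multiplicity of its eigenvalue. We determine how unlikely it is for $T_\ell$ to have few nodal domains. If $\eps\to0$ and $\eps\ell^d\ge \ell+1$, the probability of at most $\eps\ell^d$ nodal domains is $(\log 1/\eps)^{-n/2+o(n)}$. This identifies the growth of the constant in a lower bound of Nazarov and Sodin, and shows that eigenfunctions such as Lewy's are super-exponentially rare. We prove the same iterated logarithm law for the excursion area. We also find the exact rate function for the lower tail of the maximum: in particular, $T_\ell$ stays below a fixed level $u>0$ with probability $(eu^2/2\log\ell)^{n/2}e^{o(n)}$. The proofs combine chaos expansions and moments of Gegenbauer polynomials with estimates of Gaussian widths. The main step shows that any eigenfunction which correlates with $T_\ell$ responds linearly to rare local fluctuations of $T_\ell$.

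\begin{itemize}
\item \textbf{Keywords and Phrases:} Spherical Harmonics, Nodal Domains, Excursion Area, Large Deviations, Persistence, Gaussian Width
\item \textbf{AMS Classification:} 60G60; 60F10, 58J50, 33C55, 52A23
\end{itemize}
\end{abstract}

\section{Introduction}

The typical high energy behaviour of geometric functionals of random spherical eigenfunctions is by now well documented. Marinucci and Wigman \cite{MW11,MW14} on $\mathbb{S}^2$, and Marinucci and Rossi \cite{MR} in every dimension, proved Central Limit Theorems for the excursion area and for other nonlinear transforms. The number of nodal domains is not a local functional and is harder to handle. Nazarov and Sodin \cite{NS09} proved that on $\mathbb{S}^2$ it concentrates exponentially around $a\ell^2$ for some $a>0$, as Bogomolny and Schmit \cite{BS} had suggested; see \cite{NS16,Priya} for extensions.

Much of the interest in these results comes from Berry's conjecture \cite{Berry}, which takes Gaussian waves as a model for deterministic eigenfunctions. On the sphere, however, some eigenfunctions look nothing like a Gaussian wave. Lewy \cite{Lewy} constructed harmonics of arbitrarily large degree on $\mathbb{S}^2$ with at most three nodal domains. For $d\ge3$ there are orthonormal bases of uniformly bounded harmonics \cite{HWZZ}, whereas a random harmonic has supremum of order $\sqrt{\log\ell}$ \cite{BL,CMR}. One would like to know how much of the eigenspace such exceptions occupy.

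A CLT does not reach this far into the tails, and neither do the moderate deviation estimates for nodal lengths in \cite{MRT,MRV}. For the nodal count $N$ on $\mathbb{S}^2$, the results of \cite{NS09} give, for small fixed $\eps>0$ and large $\ell$,
\begin{equation}\label{NS}
e^{-C(\eps)\ell}\le \P\big(N(T_\ell)<\eps\ell^2\big)\le e^{-c\ell}\ .
\end{equation}
They do not say whether $C(\eps)$ must blow up as $\eps\to0$. We prove that it does, that the optimal constant is asymptotic to $\log\log(1/\eps)$, and that this remains true when $\eps$ is a negative power of $\ell$.

\subsection{Main results}

We fix $d\ge2$. Letters $c,C$ denote positive constants which may change from line to line; they depend only on $d$ unless we say otherwise. Integrals over $\Sd$ are taken with respect to the uniform \emph{probability} measure $\sigma$, and $\|\cdot\|$ is the norm of $L^2(\sigma)$. Let $\Hl$ be the space of real spherical harmonics of degree $\ell$, of dimension
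\[
n=n_{\ell;d}\sim\frac{2}{(d-1)!}\,\ell^{d-1}\ .
\]
Given an orthonormal basis $(Y_k)$ of $\Hl$ and independent standard Gaussian variables $(\gamma_k)$, the random eigenfunction is
\[
T=T_\ell=n^{-1/2}\sum_{k=1}^n\gamma_kY_k\ .
\]
Its covariance is $G(x,y):=G_{\ell;d}(x\cdot y)$, where $G_{\ell;d}$ is the Gegenbauer polynomial normalized by $G_{\ell;d}(1)=1$. We write $N(f)$ for the number of connected components of $\{f\neq0\}$. For $0\le\eps<1$ we set
\[
L=L(\eps,\ell):=\min\{\log(1/\eps),\ \log\ell\}\ .
\]
Our main result is the following.

\begin{theorem}\label{nodal}
For every $\eta>0$ there is $L_0=L_0(d,\eta)$ such that, whenever $L\ge L_0$,
\begin{equation}\label{nodalup}
\P\big(N(T_\ell)\le\eps\ell^d\big)\le L^{-(1-\eta)n/2}\ .
\end{equation}
If in addition $\eps\ell^d\ge\ell+1$, then
\begin{equation}\label{nodallow}
\P\big(N(T_\ell)\le\eps\ell^d\big)\ge (c/L)^{n/2}\ .
\end{equation}
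Hence, for every sequence $\eps=\eps_\ell\to0$ with $\eps\ell^d\ge\ell+1$,
\[
\log\P\big(N(T_\ell)\le\eps\ell^d\big)\sim-\frac n2\,\log\log\frac1\eps\ .
\]
\end{theorem}

On $\mathbb{S}^2$ we have $n=2\ell+1$. So, for any fixed $\alpha\in(1,2)$, the probability of at most $\ell^\alpha$ nodal domains is $(\log\ell)^{-(1+o(1))\ell}$. To leading order it does not depend on $\alpha$.

The same law holds, with a smaller error, for the area of excursion sets.

\begin{theorem}\label{area}
Let $u>0$. There are $c,C,L_0>0$, depending on $d$ and $u$, such that for $L\ge L_0$
\[
(c/L)^{n/2}\le\P\big(\sigma\{T_\ell>u\}\le\eps\big)\le(C/L)^{n/2}\ .
\]
\end{theorem}

When the excursion set is required to be empty we can compute the constant, and the level may grow with $\ell$. Set
\[
I(s):=\tfrac12(s-1-\log s)\ ,\qquad s>0\ .
\]

\begin{theorem}\label{max}
Fix $u_0>0$. As $\ell\to\infty$, uniformly in $u\ge u_0$,
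\[
\frac1n\log\P\Big(\max_{\Sd}T_\ell\le u\Big)=-I\Big(\min\Big\{1,\frac{u^2}{2\log\ell}\Big\}\Big)+o(1)\ .
\]
The same formula holds with $|T_\ell|$ in place of $T_\ell$.
\end{theorem}

Thus deviations of the maximum become exponentially costly in $n$ exactly at the level $\sqrt{2\log\ell}$, in every dimension.

The upper bounds are really statements about volumes in $\Hl$, so they also apply to non-Gaussian ensembles. Part (i) below assumes neither independence nor isotropy.

\begin{cor}\label{corol}
Let $K\ge1$ be fixed.
\begin{itemize}
\item[(i)] Let $f=n^{-1/2}\sum_ka_kY_k$, where $(a_k)$ has a density on $\R^n$ bounded by $K^n$ and $\E\sum_k a_k^2\le n$. Then $\P(N(f)\le\eps\ell^d)\le2L^{-1/4}$ for $L\ge L_0(d,K)$.
\item[(ii)] The proportion of the unit sphere of $\Hl$ on which $\max f\le K$ is at most $\big((1+o(1))K^2/2\log\ell\big)^{n/2}$.
\end{itemize}
\end{cor}

\begin{remark}
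\textrm{Some questions are not settled here. The bound \eqref{nodalup} covers every $\eps\ge0$, hence Lewy's examples, but we do not prove that it is sharp below $\ell+1$ nodal domains. We do not obtain a rate function for $N(T_\ell)/\ell^d$ at fixed $\eps$. The constant $L_0$ in Theorem \ref{nodal} comes from a compactness argument and is not explicit. Finally, Corollary \ref{corol}(ii) does not decide whether uniformly bounded harmonics exist on $\mathbb{S}^2$.}
\end{remark}

The lower bounds have a common explanation. Shrinking the random part of the field by a factor $\sqrt L$ has probability about $L^{-n/2}$, and it reduces the density of any local Gaussian fluctuation to about $e^{-cL}$. For the nodal count we shrink towards the zonal harmonic, as Nazarov and Sodin did for the first inequality in \eqref{NS}.

The main task is to show that there is no cheaper strategy. We do so by bounding Gaussian widths. For the excursion area the constraint is one-sided, and a single chaos expansion suffices (\S3). The functional $N$ is invariant under scaling and has no convexity, so a different argument is needed. In \S4 we weight the sphere by an exponential of $T$. We show that under this weight \emph{every} $g\in\Hl$, even one chosen after seeing $T$, is shifted by an explicit linear response and otherwise remains of order one. In \S5 we choose the weight so that the response is a barrier in the sense of \cite{NS09}, which forces a small nodal domain. The choice uses a Runge-type approximation, as in the work of Canzani and Sarnak \cite{CS}. The broad principle that large families of eigenvectors must contain Gaussian behaviour appears, for random regular graphs and by other methods, in Backhausz and Szegedy \cite{BaSz}. The lower bound \eqref{nodallow} is proved in \S6.

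\section{Background}

\subsection{Gegenbauer polynomials and local estimates}

The orthogonal projection $\Pi:L^2(\sigma)\to\Hl$ has kernel $nG$, and $n\int G(x,y)^2dy=1$. We use the following classical facts (\cite{Szego}, Theorems 7.32.2 and 8.1.1):
\begin{gather}
|G_{j;d}(\pm\cos\vartheta)|\le C(1+j\vartheta)^{-(d-1)/2}\ ,\qquad 0\le\vartheta\le\pi/2\ ,\label{decay}\\
G_{\ell;d}\big(\cos(r/\ell)\big)\longrightarrow\cJ(r):=\int_{\mathbb{S}^{d-1}}e^{ir\omega_1}\,d\omega\qquad\text{locally uniformly in }r\ .\label{MH}
\end{gather}
Here $d\omega$ is the uniform probability measure. By \eqref{decay},
\begin{equation}\label{abs3}
n\int|G(x,y)|^3dy\le C\ell^{-1/2}\ .
\end{equation}
Without absolute values there is a better bound:
\begin{equation}\label{mom}
n\Big|\int G(x,y)^q\,dy\Big|\le C\,\frac{\log\ell}{\ell}\qquad\text{for all }q\ge3\ .
\end{equation}
For $q\ge4$ this follows from \eqref{decay} and $|G|\le1$. For $q=3$ the integral is $O(\ell^{-d})$, by \cite[Proposition 1.1]{MR} for $d\ge3$ and by the work of Marinucci and Wigman recalled in \cite[\S1.1]{MR} for $d=2$.

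By the Funk--Hecke formula, the kernel $nG^2$ acts on $\mathcal H_j$ as multiplication by $\mu_j=n\int G(x,y)^2G_{j;d}(x\cdot y)dy$. Since $nG_{\ell;d}(\cos\vartheta)^2\sin^{d-1}\vartheta\le C$, \eqref{decay} gives
\begin{equation}\label{muj}
|\mu_j|\le\min\{1,\ C(1+j)^{-1/2}\}\ .
\end{equation}

Write $B(x,r)$ for geodesic balls, $\av_U$ for the average over a set $U$, and $|f|_1:=|f|+|\nabla f|/\ell$. Interior elliptic estimates give, for $f\in\Hl$ and fixed $R>0$,
\begin{equation}\label{elliptic}
\sup_{B(x,R/\ell)}|f|_1^2\le C_R\,\av_{B(x,2R/\ell)}f^2\ .
\end{equation}
Combining this with the Borell--TIS inequality \cite{AT} and a union bound, we get
\begin{equation}\label{tail}
\P\Big(\sup_{B(x,R/\ell)}|T|_1>t\Big)\le CR^de^{-ct^2}\ ,\qquad R\ge1\ .
\end{equation}
In particular, $\E e^{s\|T\|_\infty}\le C\exp(Cs\sqrt{\log\ell}+Cs^2)$ for $s\ge0$.

\subsection{Gaussian inequalities}

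For a compact set $\cA\subset\Hl$, define its Gaussian width by
\[
w(\cA):=\E\sup_{f\in\cA}\int fT\ .
\]
We need the following standard results.

\smallskip\noindent\emph{Sudakov's inequality} \cite{Pisier89}. If $\cA$ contains $m$ points at mutual distance at least $1/2$, then $\log m\le Cn\,w(\cA)^2$.

\smallskip\noindent\emph{Urysohn's inequality} \cite{Pisier89}. The volume of $\cA$ is at most that of a ball of radius $w(\cA)/\E\|T\|$. Note that $\E\|T\|\to1$. Among sets of given volume, the centred ball has the largest Gaussian measure. Moreover $\P(\|T\|^2\le s)\le e^{-nI(s)}$ for $s\le1$, and $\P(\|T\|^2\ge s)\le e^{-nI(s)}$ for $s\ge1$. Therefore
\begin{equation}\label{ury}
\P(T\in\cA)\le\exp\Big(-nI\big(\min\{1,\ w(\cA)^2/(\E\|T\|)^2\}\big)\Big)\ .
\end{equation}

\noindent\emph{Matrix concentration.} Let $F$ be a smooth map from $\Hl$ to the symmetric operators on $\Hl$, with derivative of at most exponential growth. Let $T'$ be an independent copy of $T$, let $\E'$ denote expectation in $T'$, and let $F'$ be the derivative of $F$ at $T$ in the direction $T'$. The Maurey--Pisier inequality \cite[Theorem 2.2]{Pisier86} states that $\E\|F-\E F\|_{op}\le\frac\pi2\E\|F'\|_{op}$. Given $T$, the operator $F'$ is a matrix Gaussian series, so $\E'\|F'\|_{op}\le(2\log(2n)\,\|\E'F'^2\|_{op})^{1/2}$ by \cite[Theorem 4.1.1]{Tropp}. Together,
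\begin{equation}\label{matrix}
\big(\E\|F-\E F\|_{op}\big)^2\le C\log n\ \E\sup_{\|g\|\le1}\E'\|F'g\|^2\ .
\end{equation}

\noindent\emph{Change of measure.} For $f_0\in\Hl$ and $0<t\le1$,
\begin{equation}\label{change}
\P(T\in\cA)=t^n\,\E\Big[\mathbf 1_\cA(f_0+tT)\exp\Big(\frac n2\big(\|T\|^2-\|f_0+tT\|^2\big)\Big)\Big]\ .
\end{equation}
Since $\P(\|T\|>2)\le1/4$, it follows that, for $\|f_0\|\le1$,
\begin{equation}\label{change2}
\P(f_0+tT\in\cA)\ge3/4\quad\Longrightarrow\quad\P(T\in\cA)\ge(ct)^n\ .
\end{equation}

\section{On the excursion area and the maximum}

The idea of this section is that $T$ can be recovered, up to a small error, from the indicator of a high excursion set.

\begin{lemma}\label{certificate}
Let $u>0$ and $\cA=\{f\in\Hl:\ \sigma\{f>u\}\le\eps,\ \|f\|\le R\}$. For every $M\ge1$,
\[
w(\cA)\le\frac uM+CR\Big(\sqrt\eps\,e^{M^2/2}+\sqrt{\frac{\log\ell}{\ell}}\,e^{M^2/4}\Big)\ .
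\]
\end{lemma}

\begin{proof}
Let $\phi$ be the standard Gaussian density and $p=\int_M^\infty\phi\le\phi(M)/M$. Expand $\mathbf 1_{\{t>M\}}=\sum_qJ_qH_q(t)/q!$ in Hermite polynomials, so that $J_1=\phi(M)$ and $\sum_qJ_q^2/q!=p$. Then
\[
\Pi\mathbf 1_{\{T>M\}}=\phi(M)T+V\ ,\qquad
\E\|V\|^2=\sum_{q\ge2}\frac{J_q^2}{q!}\,n\int G(x,y)^{q+1}dy\le Cp\,\frac{\log\ell}\ell\ ,
\]
by \eqref{mom}. For $f\in\cA$,
\[
\phi(M)\int fT=\int_{\{T>M\}}f-\int fV\le u\,\sigma\{T>M\}+R\sqrt\eps+R\|V\|\ .
\]
Take the supremum over $f$, then the expectation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{max}]
Put $s=u^2/(2\log\ell)$. By monotonicity we may assume $s\le1$.

For the upper bound, fix $a<1$ and apply Lemma \ref{certificate} with $\eps=0$, $R=\log\ell$ and $M^2=2a\log\ell$. It gives
\begin{equation}\label{widthmax}
w(\cA)\le(1+o(1))\,u/\sqrt{2a\log\ell}\ .
\end{equation}
We have $I(\min\{1,\kappa s\})\ge I(s)-\frac12\log\kappa$ for $\kappa\ge1$. Hence \eqref{ury} yields
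\[
\P(\max T\le u)\le\exp\big(-n(I(s)+\tfrac12\log a-o(1))\big)+\P(\|T\|>\log\ell)\ .
\]
The last term is at most $e^{-cn\log^2\ell}$, which is negligible because $I(s)\le\log\log\ell+C(u_0)$. Now let $a\to1$.

For the lower bound, fix $a>a'>1$ and take a net of $O(\ell^d)$ points with mesh $(1-a'/a)/\ell$. By Bernstein's inequality $\|\nabla f\|_\infty\le\ell\|f\|_\infty$, the norm $\|f\|_\infty$ is at most $a/a'$ times the maximum of $|f|$ on the net. \v Sid\'ak's inequality \cite{Sidak} states that a centred Gaussian vector satisfies $\P(|Z_i|\le t\ \forall i)\ge\prod_i\P(|Z_i|\le t)$. It gives
\[
\P\big(\|T\|_\infty\le a\sqrt{2\log\ell}\big)\ge(1-2\ell^{-a'^2})^{O(\ell^d)}=e^{-o(n)}\ .
\]
For fixed $\eta>0$, this bound survives intersection with $\{\|T\|^2\ge1-\eta\}$, whose complement is exponentially small in $n$. Apply \eqref{change} with $f_0=0$ and $t=\sqrt s/a$:
\[
\frac1n\log\P(\|T\|_\infty\le u)\ge-I(t^2)-\eta-o(1)\ge-I(s)-\log a-\eta-o(1)\ .
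\]
Let $a\to1$ and $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{area}]
Apply Lemma \ref{certificate} with $R=L$ and $M^2=L/2$. Since $\eps\le e^{-L}$ and $\ell\ge e^L$, we get $w(\cA)\le u\sqrt{2/L}+CLe^{-L/4}$. The upper bound follows from \eqref{ury} and $\P(\|T\|>L)\le e^{-cnL^2}$.

For $\eps\le1/\ell$, the lower bound follows from Theorem \ref{max}. For $\eps>1/\ell$, take $t^2=u^2/(4L)$. Then $\E\,\sigma\{tT>u\}\le e^{-2L}=\eps^2$, and we conclude by Markov's inequality and \eqref{change2}.
\end{proof}

\section{Linear response under exponential weights}

From now on $D=\ell^{1/(8d)}$. Choose a maximal $1/D$-separated set $\{x_Q\}\subset\Sd$ and call its Voronoi regions $Q$ \emph{cells}. The cells are convex, there are $O(D^d)$ of them, and
\[
B(x_Q,1/(2D))\subset Q\subset B(x_Q,1/D)\ .
\]
The $t$-neighbourhood of $\partial Q$ has measure at most $CtD\,\sigma(Q)$ for $t\le1/D$. Let $S$ be the orthogonal projection which replaces a function by its average on each cell.

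For an antisymmetric $(d+1)\times(d+1)$ matrix $A$, with operator norm $|A|$, put
\[
f_A(x):=f(e^{A/\ell}x)\ .
\]
The map $f\mapsto f_A$ is an isometry of $\Hl$. Its derivatives in $A$ of any given order are operators on $\Hl$ bounded uniformly in $\ell$, because the generator of the rotation has norm at most $\ell|A|$ on $\Hl$.

A \emph{filter} is a finite list $(w_i,A_i)$ with $w_i\in\R$. It acts on every $\Hl$ by $Wf=\sum_iw_if_{A_i}$. Given a filter and $\theta\ge1$, we set
\[
X:=WT\ ,\qquad\rho(x):=\exp\Big(\theta X(x)-\frac{\theta^2}2\Var X(x)\Big)\ .
\]
For large $\theta$, the measure $\rho\,d\sigma$ lives on the rare points where $X$ is of order $\theta$. The next proposition describes all of $\Hl$ at those points. The constant in \eqref{response} does not depend on $\theta$.

\begin{prop}\label{linear}
There is $b=b(d)\in(0,1)$ with the following property. Let $K\ge\max\{1,\sum_i|w_i|\}$ and $K^2\theta^2\le b\log\ell$. With probability $1-o(1)$ as $\ell\to\infty$, uniformly in the filter and in $\theta$, we have $S\rho\ge1/2$ everywhere and
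\begin{equation}\label{response}
\int\big(g-\theta\,S(gX)\big)^2\rho\le2\|g\|^2\qquad\text{for all }g\in\Hl\ .
\end{equation}
\end{prop}

\begin{proof}
We write $\Lambda$ for any factor bounded by $\ell^{C\sqrt b}$ for large $\ell$, where $C=C(d)$. Fixed powers of $\theta$, $K$, $\log\ell$ and $e^{K^2\theta^2}$ are of this form. By \eqref{tail}, so are $\E\|\rho\|_\infty^2$ and $\E\|X\|_\infty^2$.

Let $\Gamma$ be the covariance of $X$. It is a combination of rotated copies of $G$ with total weight at most $K^2$. Hence $|\Gamma|\le K^2$, and the $L^q$ norm of $\Gamma(x,\cdot)$ is at most $K^2$ times that of $G(x,\cdot)$.

\smallskip\noindent\emph{Step 1: averages over cells.} We have $\E\rho=1$ and $\E\rho(x)\rho(y)=e^{\theta^2\Gamma(x,y)}$. Since $\int|G(x,y)|dy\le n^{-1/2}$, it follows that $\Var(\av_Q\rho)\le\Lambda D^dn^{-1/2}$. Summing over the cells,
\begin{equation}\label{step1a}
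\E\|S\rho-1\|_\infty^2\le\Lambda D^{2d}n^{-1/2}\le\Lambda\ell^{-1/4}\ .
\end{equation}
Next let $\psi=\rho-\theta X$, so that $\E\psi(x)\psi(y)=1+(e^{\theta^2\Gamma}-1-\theta^2\Gamma)$. The bracket is at most $\Lambda\Gamma^2$ in absolute value. By H\"older's inequality and \eqref{abs3},
\[
\E\|\Pi(\mathbf 1_Q\psi)\|^2=n\iint_{Q\times Q}G(x,y)\,\E\psi(x)\psi(y)\le\|\Pi\mathbf 1_Q\|^2+\Lambda\ell^{-1/2}\ .
\]
To bound the first term, smooth $\mathbf 1_Q$ at scale $1/\ell$ into a function $\chi$ with $\|\chi-\mathbf 1_Q\|^2\le C/\ell$ and $\|\nabla\chi\|^2\le C\ell$. Since $\|\Pi\chi\|\le\|\nabla\chi\|/\ell$, we get $\|\Pi\mathbf 1_Q\|^2\le C/\ell$. Setting $\delta^2:=\sum_Q\|\Pi(\mathbf 1_Q\psi)\|^2/\sigma(Q)$, we obtain
\begin{equation}\label{step1b}
\|S(g\psi)\|\le\delta\|g\|\quad\text{for all }g\in\Hl\ ,\qquad\E\delta^2\le\Lambda\ell^{-1/4}\ .
\end{equation}
Finally, for deterministic $g$ we have $\Var\int_QgX\le K^2\|\mathbf 1_Qg\|^2/n$, whence
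\begin{equation}\label{step1c}
\E\|S(gX)\|^2\le\Lambda D^d\|g\|^2/n\ .
\end{equation}

\noindent\emph{Step 2: an operator bound.} Define a symmetric operator $F=F(T)$ on $\Hl$ by
\[
\langle Fg,g\rangle=\int g^2\rho-\theta^2\|S(gX)\|^2\ .
\]
By \eqref{step1c}, $\|\E F-\mathrm{Id}\|_{op}\le\Lambda D^d/n$. We claim that $\E\|F-\E F\|_{op}\to0$.

With the notation of \eqref{matrix} and $X'=WT'$, differentiation gives
\[
F'g=\Pi(vX')-\theta^2\,\Pi\big(X\,S(gX')\big)\ ,\qquad v:=\theta\big(g\rho-\theta S(gX)\big)\ .
\]
Let $\|g\|\le1$. By \eqref{step1c}, the second term of $F'g$ has $\E'$-mean square at most $\Lambda\|X\|_\infty^2D^d/n$.

For the first term, $\E'\|\Pi(vX')\|^2$ is $1/n$ times the squared Hilbert--Schmidt norm of the operator $f\mapsto\Pi(v\,Wf)$ on $\Hl$. Since $\|W\|_{op}\le K$,
\[
\E'\|\Pi(vX')\|^2\le K^2\,\E'\|\Pi(vT')\|^2=K^2\iint v(x)v(y)\,nG(x,y)^2\ .
\]
Let $P_j$ be the projection onto harmonics of degree at most $j$. By \eqref{muj}, the double integral is at most $\|P_jv\|^2+Cj^{-1/2}\|v\|^2$.

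The subtraction in the definition of $F$ was chosen so that $v$ has small cell averages. Indeed $Sv=\theta S(g\psi)$, so $\|Sv\|\le\theta\delta$. The Poincar\'e inequality on each cell gives $\|(1-S)P_j\|_{op}\le Cj/D$, and the same bound holds for the adjoint. Hence
\[
\|P_jv\|\le\theta\delta+C(j/D)\|v\|\ ,\qquad\|v\|\le\theta\|\rho\|_\infty+\theta^2\|X\|_\infty\ .
\]
Choosing $j=D^{4/5}$, we conclude that
\[
\E\sup_{\|g\|\le1}\E'\|F'g\|^2\le\Lambda\big(\ell^{-1/4}+D^{-2/5}+D^d/n\big)\le\Lambda\ell^{-1/(20d)}\ .
\]
If $b$ is small, this is a negative power of $\ell$, and the claim follows from \eqref{matrix}.

\smallskip\noindent\emph{Step 3: conclusion.} Let $\|g\|=1$ and $m=S(gX)$. Since $m$ is constant on cells,
\[
\int mg\rho=\theta\|m\|^2+\int m\,S(g\psi)\ ,\qquad\int m^2\rho=\int m^2S\rho\ .
\]
When we expand the square, the three terms proportional to $\theta^2\|m\|^2$ cancel, leaving
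\[
\int(g-\theta m)^2\rho\le\|F\|_{op}+2\theta\|m\|\delta+\theta^2\|m\|^2\|S\rho-1\|_\infty\ .
\]
With probability $1-o(1)$ we have $\|m\|\le\|X\|_\infty\le K\log\ell$ for all such $g$. By Step 2, \eqref{step1a} and \eqref{step1b}, the right-hand side is then $1+o(1)$, uniformly in $g$. The bound $S\rho\ge1/2$ follows from \eqref{step1a}.
\end{proof}

We need this estimate on a whole ball of wavelength size around each point.

\begin{cor}\label{supA}
Fix $R>0$. Whenever \eqref{response} holds, we also have
\[
\int\sup_{|A|\le R}\big|g_A-\theta\,S(g_AX)\big|^2\rho\le C_R\|g\|^2\qquad\text{for all }g\in\Hl\ .
\]
\end{cor}

\begin{proof}
By Sobolev embedding in the variable $A$, the supremum is at most $C_R$ times a finite sum of integrals of squared $A$-derivatives over $\{|A|\le R+1\}$. The expression is linear in $g_A$. So each derivative has the same form, with $g_A$ replaced by an element of $\Hl$ of norm at most $C_R\|g\|$. Apply \eqref{response} to these elements and integrate in $A$.
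\end{proof}

\section{The upper bound for the nodal count}

The Bessel kernel $\cJ$ takes negative values. Fix $r_0>0$ and $a_0\in(0,1/2]$ with $\cJ(r_0)=-2a_0$. Call $x$ a \emph{barrier point} of $f$ if $f(x)>0$ and $f<0$ on $\partial B(x,r_0/\ell)$. Let $\beta(f)$ be the measure of the set of barrier points.

The nodal domain of a barrier point $x$ lies inside $B(x,r_0/\ell)$. Therefore
\begin{equation}\label{barrier}
\beta(f)\le C\ell^{-d}N(f)\ ,
\end{equation}
and it is enough to bound the volume of the compact set
\[
\cE=\cE(\eps):=\{f\in\Hl:\ \|f\|\le1,\ \beta(f)\le\eps\}\ .
\]

\subsection{Choosing the filter}

We first isolate a typical event. For fixed $R$, consider the requirement that $\|T\|_\infty\le\log\ell$ and
\begin{equation}\label{typical}
\big|\av_Q(T_AT_{A'})-\cJ(|(A-A')x_Q|)\big|\le1/R\qquad\text{for all cells }Q\text{ and all }|A|,|A'|\le R\ .
\end{equation}
It holds with probability $1-o(1)$. Indeed, the expectations converge by \eqref{MH}. For bounded operators $W_1,W_2$ on $\Hl$, the quadratic form $\av_Q(W_1T\cdot W_2T)$ has variance $O(1/(n\sigma(Q)))$. Sobolev embedding in $(A,A')$ and a sum over the cells then bound the mean square of the largest fluctuation by $C_RD^{2d}/n\to0$.

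We may therefore choose $R=R_\ell\to\infty$ slowly enough that this event, which we call $\Omega_\ell$, still has probability $1-o(1)$. On $\Omega_\ell$ we have $\av_QT^2\le2$ for every cell.

Let $Q^*=B(x_Q,2/D)$. The next lemma says that a positive correlation with $T$ on a cell can always be turned into a barrier by one of finitely many filters.

\begin{lemma}\label{filters}
Given $\eta,M>0$, there are a finite family $\cW$ of filters and $\ell_0$ such that the following holds on $\Omega_\ell$ for $\ell\ge\ell_0$. For every $g\in\Hl$ and every cell $Q$ with
\begin{equation}\label{goodcell}
\av_Q(gT)\ge\eta\ ,\qquad\av_{Q^*}g^2\le M\ ,
\end{equation}
there is $W\in\cW$ such that
\begin{equation}\label{serve}
\big|\av_Q(g_A\,WT)-\cJ(|Az|)\big|\le a_0\qquad\text{for all }z\in Q,\ |A|\le r_0\ .
\end{equation}
\end{lemma}

\begin{proof}
Enumerate the filters with rational entries. If the lemma fails, then for each $m$ there are $\ell\ge m$, a realization $T$ in $\Omega_\ell$, and $g,Q$ satisfying \eqref{goodcell} for which the first $m$ filters all violate \eqref{serve}. Passing to a subsequence, assume $x_Q\to x$. Put
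\[
k_m(A,A'):=\av_Q(g_AT_{A'})\ .
\]

\noindent\emph{The limit of $k_m$.} By \eqref{elliptic} and \eqref{goodcell}, for each fixed $R$ the function $z\mapsto\sup_{B(z,R/\ell)}|g|_1$ has bounded mean square on $Q$. For bounded $A,\tilde A$ and $z\in Q$, the distance between $e^{A/\ell}z$ and $e^{\tilde A/\ell}z$ is at most $C(|(A-\tilde A)x|+o(1))/\ell$. Hence
\[
|k_m(A,0)-k_m(\tilde A,0)|\le C|(A-\tilde A)x|+o(1)\ ,
\]
with $C$ depending on $M$ and on the bound for $A,\tilde A$. Along a further subsequence, $k_m(A,0)\to k(Ax)$ locally uniformly. Here $k$ is a continuous function on the tangent space $x^\perp\cong\R^d$, and $k(0)\ge\eta$.

Now substitute $z'=e^{A'/\ell}z$ in the definition of $k_m(A,A')$. We have $e^{A/\ell}e^{-A'/\ell}=e^{(A-A')/\ell}+O(\ell^{-2})$. The rotated cell differs from $Q$ by a set of relative measure $O(D/\ell)$, and $\|T\|_\infty\le\log\ell$. By Cauchy--Schwarz, both errors tend to zero. Thus, locally uniformly,
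\begin{equation}\label{klim}
k_m(A,A')\to k(Ax-A'x)\ .
\end{equation}

\noindent\emph{The spectrum of $k$.} For any filter, $|\av_Q(g\,WT)|^2\le CM\,\av_Q(WT)^2$. Passing to the limit with \eqref{typical} and \eqref{klim}, we get, for all $v_i\in\R^d$ and real $w_i$,
\[
\Big|\sum_iw_ik(v_i)\Big|^2\le CM\sum_{i,j}w_iw_j\cJ(|v_i-v_j|)=CM\int_{\mathbb{S}^{d-1}}\Big|\sum_iw_ie^{iv_i\cdot\omega}\Big|^2d\omega\ .
\]
Since $k$ and $\cJ$ are real, this extends to complex $w_i$. By the Riesz representation theorem,
\[
k(v)=\int_{\mathbb{S}^{d-1}}e^{iv\cdot\omega}a(\omega)\,d\omega\qquad\text{for some }a\in L^2(\mathbb{S}^{d-1})\ .
\]
As $k(0)>0$, the function $a$ is non-zero on a set of positive measure.

\smallskip\noindent\emph{Approximation.} Let $\nu$ be a signed measure on $\{|v|\le r_0\}$ which annihilates all translates of $k$, and let $\hat\nu(\omega)=\int e^{iv\cdot\omega}d\nu(v)$. Then $a\hat\nu=0$ almost everywhere on $\mathbb{S}^{d-1}$. Since $\hat\nu$ is real analytic and $\mathbb{S}^{d-1}$ is connected, $\hat\nu$ vanishes on $\mathbb{S}^{d-1}$. So $\nu$ annihilates $\cJ(|\cdot|)$ as well.

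By the Hahn--Banach theorem, $\cJ(|\cdot|)$ is a uniform limit on $\{|v|\le r_0\}$ of real combinations of translates of $k$. Hence some rational filter satisfies
\[
\sup_{|v|\le r_0}\Big|\sum_iw_ik(v-A_ix)-\cJ(|v|)\Big|<a_0/2\ .
\]
By \eqref{klim}, this filter satisfies \eqref{serve} for all large $m$ in the subsequence, a contradiction.
\end{proof}

\subsection{Local widths and covering numbers}

We now show that $\cE$ is thin around every point and at every scale down to $L^{-1/2}$.

\begin{prop}\label{localwidth}
For every $\eta\in(0,1)$ there is $C_\eta\ge1$ such that, for all $h\in\cE$ and all $r$ with $C_\eta L^{-1/2}\le r\le1$,
\[
w\big(\{g\in\Hl:\ \|g\|\le1,\ h+rg\in\cE\}\big)\le6\eta\ .
\]
\end{prop}

\begin{proof}
The hypothesis gives $\log\ell\ge L\ge C_\eta^2$. So $\ell$ and $L$ are as large as we wish in terms of $\eta$.

Let $M=C/\eta^2$ with $C$ large. Let $\cW$ be the family given by Lemma \ref{filters}, and let $K\ge1$ bound $\sum_i|w_i|$ on $\cW$. Put $m_0=\eta^2/|\cW|$ and
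\[
\theta=\frac{3C_1}{a_0r}\ ,
\]
where $C_1=C_1(\eta)\ge1$ is fixed below, independently of $\theta$. We then take $C_\eta$ so large that $K^2\theta^2\le\min\{b,1/2\}L$.

\smallskip\noindent\emph{A good event.} By \eqref{elliptic}, the function $h^*:=\sup_{|A|\le r_0}|h_A|$ satisfies $\|h^*\|\le C$. Also $\E\rho=1$ and $\E\rho^2\le e^{K^2\theta^2}$. By Proposition \ref{linear} and Markov's inequality, with probability at least $1-3\eta^2$ the event $\Omega_\ell$ occurs and, for every $W\in\cW$, the conclusions of Proposition \ref{linear} hold together with
\begin{equation}\label{markov}
\int(h^*)^2\rho\le\frac C{m_0}\ ,\qquad\int\rho^2\le\frac{e^{K^2\theta^2}}{m_0}\ .
\end{equation}
We claim that, on this event, every $g$ with $\|g\|\le1$ and $\int gT\ge4\eta$ has $\beta(h+rg)>\eps$. This proves the proposition: the supremum defining the width is then at most $4\eta$ on the good event, and the complement contributes at most $(3\eta^2\,\E\|T\|^2)^{1/2}\le2\eta$.

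\smallskip\noindent\emph{Many cells share a filter.} For any union of cells $U$ we have $\int_UgT\le(2\sigma(U))^{1/2}$. The sets $Q^*$ have bounded overlap. So the cells with $\av_{Q^*}g^2>M$ have total measure $O(1/M)$, and they contribute at most $\eta$ to $\int gT$. The cells with $\av_Q(gT)<\eta$ also contribute at most $\eta$.

The remaining cells satisfy \eqref{goodcell} and contribute at least $2\eta$, so their total measure is at least $2\eta^2$. By Lemma \ref{filters}, a single $W\in\cW$ satisfies \eqref{serve} on a union of cells $U$ with $\sigma(U)\ge2m_0$. Let $X$ and $\rho$ correspond to this $W$. Since $S\rho\ge1/2$, we have $\int_U\rho\ge m_0$.

\smallskip\noindent\emph{Barriers.} Apply Chebyshev's inequality to \eqref{markov} and to Corollary \ref{supA}. For a suitable $C_1=C_1(\eta)$, we find $U'\subset U$ with $\int_{U'}\rho\ge m_0/2$ on which
\[
h^*\le C_1\ ,\qquad\sup_{|A|\le r_0}|g_A-\theta S(g_AX)|\le C_1\ .
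\]
Let $f=h+rg$. For $x\in U'$ and $|A|\le r_0$, these bounds and \eqref{serve} give
\[
\big|f(e^{A/\ell}x)-r\theta\,\cJ(|Ax|)\big|\le r\theta a_0+2C_1<2r\theta a_0\ .
\]
Taking $A=0$ shows that $f(x)>0$. Every point of $\partial B(x,r_0/\ell)$ is of the form $e^{A/\ell}x$ with $|A|=|Ax|=r_0$, so $f<0$ there. Thus every $x\in U'$ is a barrier point. By Cauchy--Schwarz and \eqref{markov},
\[
\beta(f)\ge\sigma(U')\ge\frac{(\int_{U'}\rho)^2}{\int\rho^2}\ge\frac{m_0^3}4\,e^{-L/2}>e^{-L}\ge\eps\ .
\]
This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nodal}, upper bound]
Let $h\in\cE$ and $C_\eta L^{-1/2}\le r\le1$. By Proposition \ref{localwidth} and Sudakov's inequality, a maximal $r/2$-separated subset of $\{f\in\cE:\|f-h\|\le r\}$ has at most $e^{C\eta^2n}$ points. The balls of radius $r/2$ around these points cover that set, and their centres lie in $\cE$.

Start from $h=0$, $r=1$, and iterate until the radius drops below $C_\eta L^{-1/2}$. This takes at most $\log L$ steps. Hence $\cE$ is covered by $L^{C\eta^2n}$ balls of radius $C_\eta L^{-1/2}$.

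The quantity $\beta(f)$ is invariant under multiplication of $f$ by positive constants, and $T/\|T\|$ is uniform on the unit sphere of $\Hl$. Therefore
\[
\P\big(\beta(T)\le\eps\big)=\frac{\vol(\cE)}{\vol\{\|f\|\le1\}}\le\big(C_\eta L^{C\eta^2-1/2}\big)^n\ .
\]
By \eqref{barrier}, we apply this with $C\eps$ in place of $\eps$, which changes $L$ by a bounded amount. Since $\eta$ is arbitrary, \eqref{nodalup} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corol}]
For (i), Markov's inequality gives $\P(\|f\|>L^{1/8})\le L^{-1/4}$. The set $\{N\le\eps\ell^d\}$ is a cone, and by \eqref{nodalup} it occupies at most a fraction $L^{-n/4}$ of any centred ball. The ball of radius $L^{1/8}\sqrt n$ in $\R^n$ has volume at most $(\sqrt{2\pi e}\,L^{1/8})^n$. So the remaining probability is at most $(\sqrt{2\pi e}\,KL^{-1/8})^n$, which is at most $L^{-1/4}$ for large $L$.

For (ii), the cone over the set in question, intersected with the unit ball, lies in $\{\max f\le K,\ \|f\|\le1\}$. Apply \eqref{widthmax} and Urysohn's inequality, and let $a\to1$.
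\end{proof}

\section{The lower bound for the nodal count}

Let $f_0=Z(\vartheta):=\sqrt n\,G_{\ell;d}(\cos\vartheta)$ be the zonal harmonic, where $\vartheta$ is the colatitude. It has norm one and exactly $\ell+1$ nodal domains. As in \cite{NS09}, the starting point is that $f_0$ is uniformly transverse to zero.

\begin{lemma}\label{zonal}
There is $c_0>0$ such that $|f_0|_1\ge4c_0$ on $\Sd$ for all $\ell\ge1$.
\end{lemma}

\begin{proof}
With $\lambda=\ell(\ell+d-1)$, we have $Z''+(d-1)\cot\vartheta\,Z'+\lambda Z=0$. Hence $Z^2+Z'^2/\lambda$ has derivative $-2(d-1)\cot\vartheta\,Z'^2/\lambda$, so it is smallest at $\vartheta=\pi/2$. For even $\ell$,
\[
|G_{\ell;d}(0)|=\frac{1\cdot3\cdots(\ell-1)}{d(d+2)\cdots(d+\ell-2)}\ge c\,\ell^{-(d-1)/2}\ .
\]
For odd $\ell$, $G'_{\ell;d}(0)=\ell\,G_{\ell-1;d}(0)$. In both cases the minimum is bounded below.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nodal}, lower bound]
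Let $f=f_0+tT$ with $t^2=c_1/L$, where $c_1$ is a small constant. By \eqref{change2}, it suffices to show that $N(f)\le\eps\ell^d$ with probability at least $3/4$.

\smallskip\noindent\emph{The case $\eps\le\ell^{-1/2}$.} Here $L\ge\frac12\log\ell$. By \eqref{tail}, with probability at least $3/4$ we have $t|T|_1\le c_0$ everywhere. Then none of the functions $f_0+stT$, $0\le s\le1$, vanishes together with its gradient. Their nodal sets are isotopic, and $N(f)=\ell+1\le\eps\ell^d$.

\smallskip\noindent\emph{The case $\eps>\ell^{-1/2}$.} Here $\eps=e^{-L}$. Put $R=C_2/\eps$ with $C_2$ large. Call $x$ \emph{bad} if it lies within $2R/\ell$ of a pole, or if $t|T|_1>c_0$ somewhere in $B(x,2R/\ell)$. By \eqref{tail}, the bad set has expected measure at most
\[
C(R/\ell)^d+CR^de^{-c/t^2}=O(\eps^2)\ ,
\]
provided $c_1$ is small. So its measure is $O(\eps^2)$ with probability at least $3/4$. We work on this event.

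Let $\mathcal D$ be a nodal domain of $f$, and let $y$ maximize $|f|$ on $\mathcal D$. The function $|f|\mathbf 1_{\mathcal D}$ is a weak subsolution of $\Delta+\lambda$. The local maximum principle \cite[Theorem 8.17]{GT} gives $f(y)^2\le C\,\av_{B(y,1/\ell)}(f^2\mathbf 1_{\mathcal D})$, and therefore
\[
\sigma\big(\mathcal D\cap B(y,1/\ell)\big)\ge c\,\ell^{-d}\ .
\]
Nodal domains are disjoint. So at most $O(\eps^2\ell^d)$ of them have $B(y,1/\ell)$ contained in the bad set.

For every other domain, $y$ is at distance at least $R/\ell$ from the poles, and $t|T|_1\le c_0$ on $B(y,R/\ell)$. Since $\nabla f(y)=0$, we have $|\nabla f_0(y)|\le c_0\ell$, and Lemma \ref{zonal} gives $|f_0(y)|\ge3c_0$. Away from the poles, $(Z,Z'/\ell)$ solves a linear system with coefficients $O(\ell)$. Hence $|f_0|\ge2c_0$ on the band of width $c/\ell$ around the parallel through $y$.

It follows that $\mathcal D$ contains the connected piece of this band in $B(y,R/\ell)$ which contains $y$. This piece has measure at least $cR^{d-1}\ell^{-d}\ge cR\ell^{-d}$, so there are at most $C\ell^d/R$ such domains. Altogether,
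\[
N(f)\le O(\eps^2\ell^d)+C\ell^d/R\le\eps\ell^d
\]
when $C_2$ and $L$ are large. This proves \eqref{nodallow}.

Finally, if $\eps\ell^d\ge\ell+1$, then $L\le\log(1/\eps)\le(d-1)L$. Thus $\log L=\log\log(1/\eps)+O(1)$, and the last assertion of the theorem follows from \eqref{nodalup} and \eqref{nodallow}.
\end{proof}

\end{document}
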